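# On Fermat's theorem over cubic fields in which 2 is inert

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $p\ge5$ be a prime. Using Hilbert reciprocity, we show that the Fermat equation of exponent $p$ has no solution prime to $2$ in any cubic field. Combined with modular arguments, this gives Fermat's Last Theorem for every $p>63\,|\zeta_K(-1)|$ over each totally real cubic field $K$ of narrow class number one in which $2$ is inert. We deduce the theorem for all $p\ge5$ over the cubic fields of discriminants $49$, $81$ and $169$.

## INTRODUCTION

Let $K$ be a number field and $p\ge 5$ a prime. Fermat's theorem over $K$ for the exponent $p$ is the assertion that
$$a^p+b^p+c^p=0,\qquad abc\neq0, \tag{1}$$
has no solution in $K$. Since Wiles's work over $\mathbb Q$ [20], it has been proved for all $p\geq 5$ over a short list of fields. The list includes $\mathbb Q(\sqrt d)$ for small $d\ne5,17$ [8], and the cubic fields of discriminants $148$, $404$ and $564$, in which $2$ is totally ramified [12]. Much more is known for sufficiently large $p$ ([5], [6], [7]).

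A basic obstacle to the modular method appears when $K$ contains a unit $u$ such that $1-u$ is also a unit. The curve $V^2=U(U-1)(U-u)$ then has good reduction away from $2$, and its $p$-torsion resembles that of the Frey curve of a solution prime to $2$. Kraus met this difficulty over $\mathbb Q(\sqrt5)$ [11]. He overcame it one exponent at a time, for $p<10^7$, by means of auxiliary primes $np+1$. Chen, Efemwonkieke and Sun [1] later treated some congruence classes of exponents over that field.

The same obstacle occurs over the totally real cubic fields of discriminants $49$, $81$ and $169$. They are generated by a root $\theta$ of $T^3-tT^2-(t+3)T-1$ with $t=-1,0,1$, and one may take $u=-\theta$. The asymptotic criteria of [6] and [7] do not apply to them.

We remove this obstacle for all cubic fields and all $p\ge5$ at once. We also replace the computation of newforms by an explicit bound on $p$. This falls short of the conjecture for general totally real fields. In particular, our bound grows with the discriminant, and we obtain all exponents only for the three fields above.

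## 1. Statement of the results

The letter $p$ denotes a prime $\ge5$, and $K$ a cubic field. We write $O_K$, $D_K$, $h_K^+$ and $\zeta_K$ for its ring of integers, discriminant, narrow class number and zeta function.

**Theorem 1.** *Let $K$ be any cubic field, and let $(a,b,c)$ be a solution of (1) in $K$. There is a prime of $K$ above $2$ at which the valuations of $a,b,c$ are not all equal.*

The proof uses no modularity, and $K$ may have a complex place. The statement is false for $p=3$. Indeed, if $y^3+y^2-2y-3=0$ and $x=1-y^2$, then $x^3+y^3=1$, and $x,y$ are prime to $2$.

For $K$ totally real, put
$$s_K=-63\,\zeta_K(-1).$$

**Theorem 2.** *Let $K$ be a totally real cubic field. Assume that:*

*1) $2$ is inert in $K$;*

*2) $h_K^+$ is prime to $p-1$;*

*3) $p>s_K$.*

*Then Fermat's theorem holds over $K$ for the exponent $p$.*

The functional equation gives $s_K=63\,D_K^{3/2}\zeta_K(2)/(2\pi^2)^3$. When $2$ is inert, $\zeta_K(2)<\frac37\zeta(2)^3$, so condition 3 holds as soon as $p\geq D_K^{3/2}/64$.

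**Corollary.** *Fermat's theorem holds for every prime $p\ge5$ over the cubic fields of discriminants $49$, $81$ and $169$, that is, over $\mathbb Q(\cos\frac{2\pi}7)$, $\mathbb Q(\cos\frac{2\pi}9)$ and the cubic subfield of $\mathbb Q(\mu_{13})$.*

Together with [12], this covers the four totally real cubic fields of smallest discriminant.

## 2. Principle of the proof

Write the equation as $x^p+y^p=1$. If $\zeta,\zeta'$ are $p$-th roots of unity, the quadratic Hilbert symbol
$$(1-\zeta x,\ 1-\zeta'y)$$
is trivial at every place not above $2$. These symbols are specializations of translates of Ross's element $\{1-x,1-y\}$ in the $K_2$ of the Fermat curve [14].

Quadratic reciprocity was applied to the Fermat equation by Terjanian [18], and it was combined with the modular method in [2] and [1]. What matters here is that the product formula gives $p-1$ relations, all involving only $x$ and $y$ modulo $4$. Over a cubic field they say that certain numbers of lattice points are even. We exhibit one that is odd, which proves Theorem 1.

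In Theorem 2 we may then assume that $2$ divides $abc$. The Frey curve leads to a Hilbert newform of level $2O_K$. Following Siegel [17], we restrict this form to the diagonal, which yields a linear relation among its coefficients. The same linear form, evaluated on the traces of the Frey curve, is a multiple of $p$. We show that it is odd and has absolute value at most $s_K$.

## 3. Units modulo 4

Let $F$ be a finite unramified extension of $\mathbb Q_2$, with residue field $k$. Let $\operatorname{Tr}$ be the trace from $k$ to $\mathbb F_2$. Every unit $z$ of $F$ can be written
$$z=t^2(1+2s),$$
with $t$ a unit and $s$ integral. The class of $t$ modulo $2$ is determined by $z$. Hence so are $t^2$ modulo $4$ and the class $\bar s\in k$. Put
$$L(z)=\bar s^{\,2}.$$
Then $L$ is a homomorphism from the units to the additive group $k$. It vanishes on squares, in particular on roots of unity of odd order, and $L(-1)=1$.

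**Lemma 1.** *Let $z,z'$ be units of $F$.*

*1) Their Hilbert symbol is $(z,z')=(-1)^{\operatorname{Tr}(L(z)L(z'))}$.*

*2) If $1-z$ is a unit, then*
$$L(1-z)=\frac{\bar z}{1+\bar z}+L(z)\Bigl(\frac{\bar z}{1+\bar z}\Bigr)^2.$$

*Proof.* 1) This formula is classical, and we recall the argument. For integral $c$, the field $F(\sqrt{1-4c})$ is the splitting field of $T^2-T+c$. It is unramified over $F$, and equals $F$ exactly when $\operatorname{Tr}\bar c=0$. Therefore
$$(1-4c,w)=(-1)^{v(w)\operatorname{Tr}\bar c}\qquad(w\in F^*).$$
We may assume $z=1+2s$ and $z'=1+2s'$. The last formula settles the case $\bar s=0$.

Suppose $s$ is a unit, and put $u=1-4ss'$. Since $z-2sz'=u$, we have $(zu,-2sz'u)=1$. Now $(z,-2s)=(z,1-z)=1$, and $u$ pairs trivially with units. Hence
$$(z,z')=(u,-2s)=(-1)^{\operatorname{Tr}(\bar s\bar s')}.$$
The trace is invariant under squaring, which gives the assertion.

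2) If $z=t^2(1+2s)$, then $1-z=(1-t)^2+2\bigl(t(1-t)-st^2\bigr)$. The formula follows.

## 4. The reciprocity relation

Assume that $2$ is inert in $K$, and let $k=O_K/2O_K$. Let $x,y\in K$ be units at $2$ with $x^p+y^p=1$. In formulas taking place in $k$, the same letters denote their residues. Define elements of $k$ by
$$X=x^p,\qquad Y=y^p,\qquad \lambda=L(x)=L(x^p),\qquad \mu=L(y)=L(y^p).$$
We have $X+Y=1$, and Lemma 1 gives
$$\mu=\frac XY+\lambda\frac{X^2}{Y^2}. \tag{2}$$
We may therefore set
$$\kappa=\frac{Y+\lambda}{Y^2}=\frac{X+\mu}{X^2}.$$
For $r\in(\mathbb Z/p\mathbb Z)^*$, let
$$B_r=\bigl\{(m,n)\in\mathbb Z^2\ :\ 0<m,n<p/2,\ \ n\equiv rm \bmod p\bigr\}.$$

**Proposition 1.** *For every $r\in(\mathbb Z/p\mathbb Z)^*$,*
$$\sum_{(m,n)\in B_r}\operatorname{Tr}\bigl(\kappa\,x^{2m}y^{2n}+XY\,x^{-2m}y^{-2n}\bigr)=0 .$$

*Proof.* The algebra $K[T]/(T^p-1)$ is the product of $K$ and some totally imaginary fields, all unramified above $2$. Let $\zeta$ be the class of $T$, and put
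$$\alpha=1-\zeta^{-r}x,\qquad \beta=1-\zeta y .$$
At any finite place where $x$ and $y$ are integral, $\alpha$ divides $1-x^p=y^p$ and $\beta$ divides $x^p$. In particular, $\alpha$ and $\beta$ are units at the places above $2$.

1) Let $w$ be a place, not above $2$, of one of the factors. We check that $(\alpha,\beta)_w=1$.

If $w$ is real, then $\zeta=1$, and $x,y$ cannot both exceed $1$. So $\alpha$ or $\beta$ is positive.

Suppose $w$ is finite and $w(x)\ge0$, so that $w(y)\ge 0$. The symbol is trivial if $\alpha$ and $\beta$ are units. If $w(\alpha)>0$, then $w(y)>0$, so $\beta$ is a local square. The case $w(\beta)>0$ is symmetric.

Suppose $w(x)<0$, so that $w(y)<0$. Up to local squares, $\alpha$ and $\beta$ are $-x$ and $-y$. Moreover $(-x/y)^p=1-y^{-p}$ is a square, hence so is $-x/y$. Thus $(\alpha,\beta)_w=(-x,x)_w=1$.

2) By the product formula and Lemma 1, the element $L(\alpha)L(\beta)$ of $k[T]/(T^p-1)$ has trace zero down to $\mathbb F_2$. Since $p$ is odd, its trace down to $k$ is its constant coefficient in the basis $1,\zeta,\dots,\zeta^{p-1}$. We now compute this coefficient.

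For $z=\zeta x$ we have
$$\frac z{1+z}=\frac{z+z^2+\dots+z^p}{Y},\qquad \Bigl(\frac z{1+z}\Bigr)^2=\frac{z^2+z^4+\dots+z^{2p}}{Y^2}.$$
Let $\varepsilon(m)\in\{0,1\}$ be the parity of $m$. Using Lemma 1, formula (2) and the equality $(Y+\lambda X)/Y^2=\kappa X+1$, we get
$$L(1-\zeta x)=\mu+\sum_{m=1}^{p-1}\bigl(\kappa X^{\varepsilon(m)}+\varepsilon(m)\bigr)x^m\zeta^m .$$
By symmetry,
$$L(1-\zeta y)=\lambda+\sum_{n=1}^{p-1}\bigl(\kappa Y^{\varepsilon(n)}+\varepsilon(n)\bigr)y^n\zeta^n .$$
Let $C$ be the set of pairs $(m,n)$ with $0<m,n<p$ and $n\equiv rm \bmod p$. The constant coefficient of $L(\alpha)L(\beta)$ is
$$\lambda\mu+\sum_{C}\bigl(\kappa X^{\varepsilon(m)}+\varepsilon(m)\bigr)\bigl(\kappa Y^{\varepsilon(n)}+\varepsilon(n)\bigr)x^my^n .$$

Put $S=\sum_Cx^my^n$. Doubling modulo $p$ permutes $C$, so
$$S^2=\sum_CX^{\varepsilon(m)}Y^{\varepsilon(n)}x^my^n.$$
Also, $\varepsilon(n)X^{\varepsilon(m)}+\varepsilon(m)Y^{\varepsilon(n)}$ is $0$ when $m$ and $n$ are both even, and $1$ otherwise. The coefficient therefore equals
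$$\lambda\mu+(\kappa S)^2+\kappa S+\kappa\sum_{C,\ m,n\text{ even}}x^my^n+\sum_{C,\ m,n\text{ odd}}x^my^n .$$
The trace of $(\kappa S)^2+\kappa S$ is zero. So is that of $\lambda\mu$, because $(x^p,1-x^p)=1$ in the completion of $K$ at $2$. Finally, the even pairs of $C$ are the $(2m,2n)$ and the odd pairs are the $(p-2m,p-2n)$, with $(m,n)\in B_r$. This proves the proposition.

## 5. A parity count

Assume $p\ne7$, and let $e$ be the inverse of $p$ modulo $7$. Put
$$j(m,n)=e(m+3n)\in\mathbb Z/7\mathbb Z .$$
Consider the following two subsets of $\mathbb Z/7\mathbb Z$, both of even cardinality:
$$J_1=\{0,1,3,4,5,6\},\qquad J_2=\{0,1,2,3\}.$$
For $t=1,2$, let $N_t(r)$ be the number of $(m,n)\in B_r$ with $j(m,n)\in J_t$.

**Lemma 2.** *Suppose that $2$ is inert in $K$ and that $x^p+y^p=1$, where $x,y\in K$ are units at $2$. Then there is $t\in\{1,2\}$ such that $N_t(r)$ is even for all $r$.*

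*Proof.* The elements $X$ and $Y=1+X$ lie in $\mathbb F_8\setminus\mathbb F_2$, so one of them is a root $g$ of $T^3+T+1$. Exchanging $x$ and $y$ if necessary, we have in $k$
$$X=g,\qquad Y=g^3,\qquad x=g^e,\qquad y=g^{3e}.$$
We shall use the equalities $1+g=g^3$, $1+g^2=g^6$ and $1+g^4=g^5$. The nonzero elements of trace $0$ are $g,g^2,g^4$.

By (2), $\mu=g^5+g^3\lambda$. Also $\kappa=g^4+g\lambda$. Writing $j=j(m,n)$, Proposition 1 becomes
$$\sum_{B_r}\operatorname{Tr}\bigl((g^4+g\lambda)g^{2j}+g^{4-2j}\bigr)=0. \tag{3}$$

The pairs $(1/y,-x/y)$ and $(-y/x,1/x)$ are also solutions. For them, $(g,\lambda)$ is replaced by $(g^4,\mu)$ and by $(g^2,1+\lambda+\mu)$, where $g^4$ and $g^2$ are again roots of $T^3+T+1$. In their relations (3), raise the argument of the trace to the power $2$ and $4$ respectively. We find that (3) remains true when $\lambda$ is replaced by
$$\mu^2=g^3+g^6\lambda^2\qquad\text{or by}\qquad(1+\lambda+\mu)^4=g^2+g^4\lambda^4 .$$
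The sum of $\lambda$ and these two elements is $g^5+g\operatorname{Tr}(\lambda/g)$. Adding the three relations gives, for all $r$,
$$\sum_{B_r}\operatorname{Tr}\bigl(\gamma g^{2j}+g^{4-2j}\bigr)=0,\qquad \gamma=g^3+g^2\operatorname{Tr}(\lambda/g)\in\{g^3,g^5\}.$$

For $j=0,\dots,6$, the traces of $g^{4-2j}$, $g^{3+2j}$ and $g^{5+2j}$ are respectively
$$(0,0,1,1,1,0,1),\qquad(1,1,1,0,0,1,0),\qquad(1,1,0,0,1,0,1).$$
The summand is thus the indicator function of $J_1$ if $\gamma=g^3$, and that of $J_2$ if $\gamma=g^5$. The lemma follows.

**Lemma 3.** *For every prime $p\ge5$ other than $7$, and each $t\in\{1,2\}$, there is an $r$ such that $N_t(r)$ is odd.*

*Proof.* 1) The set $B_2$ consists of the pairs $(m,2m)$ with $0<m<p/4$, and on it $j=0$. Hence $N_t(2)=\lfloor p/4\rfloor$, which is odd if $p\equiv5,7\bmod8$.

The set $B_{-1/3}$ consists of the pairs $(p-3n,n)$ with $p/6<n<p/3$, and on it $j=1$. Hence $N_t(-1/3)=\lfloor p/3\rfloor-\lfloor p/6\rfloor$, which is odd if $p\equiv5,7\bmod{12}$.

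We may therefore assume $p\equiv1$ or $11\bmod{24}$.

2) Let $r$ be a positive integer prime to $p$. The elements of $B_r$ are the pairs $(m,rm-ip)$, where the integers $i,m$ satisfy
$$0\le i<\frac r2,\qquad \frac{ip}r<m<\frac{(2i+1)p}{2r};\qquad\text{then}\quad j=e(1+3r)m-3i. \tag{4}$$
These formulas define $N_t(r)$ for any positive integer $p$ prime to $14r$.

If $r\not\equiv2\bmod7$, seven consecutive values of $m$ contribute the even number $|J_t|$. Replacing $p$ by $p+14r$ leaves $e$ unchanged and moves the endpoints in (4) by multiples of $7$. For such $r$, the parity of $N_t(r)$ therefore depends only on $p$ modulo $14r$.

The following table evaluates (4) at representatives $p_0$. A semicolon separates $i=0$ from $i=1$.

| $r$ | modulus | $p_0$ | values of $j$ | $N_1$ | $N_2$ |
|---|---|---|---|---|---|
| 1 | 14 | 9 | 2, 4, 6, 1 | 3 | 2 |
| 1 | 14 | 3 | 6 | 1 | 0 |
| 1 | 14 | 11 | 1, 2, 3, 4, 5 | 4 | 3 |
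| 1 | 14 | 5 | 5, 3 | 2 | 1 |
| 1 | 14 | 13 | 3, 6, 2, 5, 1, 4 | 5 | 3 |
| 3 | 42 | 23 | 5, 3, 1; 2, 0, 5, 3 | 6 | 5 |
| 3 | 42 | 17 | 1, 2; 3, 4, 5 | 4 | 3 |
| 3 | 42 | 11 | 6; 0, 6 | 3 | 1 |
| 3 | 42 | 5 | none; 1 | 1 | 1 |
| 3 | 42 | 19 | 2, 4, 6; 4, 6, 1 | 5 | 2 |
| 4 | 56 | 9 | 3; 6 | 2 | 1 |
| 4 | 56 | 17 | 2, 4; 0, 2 | 2 | 3 |
| 4 | 56 | 25 | 5, 3, 1; 4, 2, 0 | 5 | 4 |
| 4 | 56 | 43 | 6, 5, 4, 3, 2; 0, 6, 5, 4, 3, 2 | 9 | 5 |

From it we read off pairs $(r_1,r_2)$ for which $N_1(r_1)$ and $N_2(r_2)$ are odd:

| $p \bmod 7$ | 1 | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|---|
| $p\equiv1 \bmod 24$ | see 3) | (1, 4) | (1, 4) | (4, 1) | (3, 1) | (1, 1) |
| $p\equiv11 \bmod 24$ | (4, 4) | (1, 3) | (1, 3) | (3, 1) | (3, 1) | (1, 1) |

3) It remains to treat $p\equiv1\bmod{168}$. Let $\ell$ be the largest power of $2$ dividing $p-1$, and take $r=\ell$ or $r=3\ell$. Then $p=1+rM$, where $M$ is an odd multiple of $7$. In (4) we have $m=iM+h$, with
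$$0\le i<\frac r2,\qquad 1\le h\le\frac{M-1}2,\qquad j=(1+3r)h-3i .$$
If $r\not\equiv2\bmod7$, deleting seven consecutive values of $h$, or of $i$, does not change the parity of $N_t(r)$. Since $(M-1)/2\equiv3\bmod7$, we may keep only $h=1,2,3$ and reduce the number of values of $i$ modulo $7$. This leaves:

| $r \bmod 7$ | values of $j$, grouped by $i$ | in $J_1$ | in $J_2$ |
|---|---|---|---|
| 1 | 4, 1, 5; 1, 5, 2; 5, 2, 6; 2, 6, 3 | 9 | 6 |
| 3 | 3, 6, 2; 0, 3, 6; 4, 0, 3; 1, 4, 0; 5, 1, 4 | 14 | 9 |
| 4 | 6, 5, 4; 3, 2, 1 | 5 | 3 |
| 6 | 5, 3, 1; 2, 0, 5; 6, 4, 2 | 7 | 5 |

Now $\ell$ is congruent to $1$, $2$ or $4$ modulo $7$. In the first case, take $r=\ell$ for $t=1$ and $r=3\ell$ for $t=2$. In the second take $r=3\ell$, and in the third take $r=\ell$. This proves the lemma.

## 6. The elliptic curve $E_0$

In this section and the next, $K$ is totally real, $p\ge11$, and conditions 1 and 2 of Theorem 2 hold. In particular $h_K^+$ is odd. Let $(a,b,c)$ be a solution of (1) whose entries do not all have the same valuation at $2$. We normalize it along the lines of [8] and [11].

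Every ideal class is a square. After scaling, we may therefore assume
$$aO_K+bO_K+cO_K=\mathfrak r^2,$$
where $\mathfrak r$ is an integral ideal prime to $2$. Then $2$ divides exactly one of $a,b,c$, say $a$.

Modulo squares, the groups $O_K^*$ and $(O_K/4O_K)^*$ both have order $8$. The natural map between these quotients is injective, since $K$ has no quadratic extension unramified at all finite places. It is thus bijective. After multiplying $(a,b,c)$ by a unit, we may assume that $b$ is a square modulo $4$.

Put $A=a^p$, $B=b^p$, $C=c^p$, and let $E_0$ be the curve
$$V^2=U(U-A)(U+B).$$
This equation has $c_4=16(A^2+AB+B^2)$ and $\Delta=16(ABC)^2$.

**Lemma 4.** *The curve $E_0$ is semistable, with multiplicative reduction at $2$. The valuation of its minimal discriminant is divisible by $p$ at every odd prime, and is prime to $p$ at $2$.*

*Proof.* At an odd prime, dividing $A,B,C$ by an even power of a uniformizer makes them locally coprime, with valuations divisible by $p$. This does not change the curve. The assertions then follow from the formulas for $c_4$ and $\Delta$.

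At $2$, choose $w$ with $w^2\equiv B\bmod4$. The substitution $U=4U'$, $V=8V'+4wU'$ gives the integral equation
$$V'^2+wU'V'=U'^3+\frac{B-A-w^2}4\,U'^2-\frac{AB}{16}\,U' .$$
Its invariant $c_4$ is a unit at $2$, and its discriminant has valuation $2p\,v_2(a)-8$. This proves the lemma.

## 7. The representation $\rho_{E_0,p}$

Let $\rho_{E_0,p}$ be the representation of $\operatorname{Gal}(\overline{\mathbb Q}/K)$ on the $p$-torsion of $E_0$. The following argument is of the same type as those in [8] and [11].

**Proposition 2.** *The representation $\rho_{E_0,p}$ is irreducible.*

*Proof.* Suppose not, and let $\varphi,\varphi'$ be its diagonal characters, with values in $\mathbb F_p^*$. By Lemma 4, they are unramified at the finite places not above $p$.

Let $\mathfrak p\mid p$ have ramification index $e_{\mathfrak p}$ and residue degree $f_{\mathfrak p}$. Let $\psi_{\mathfrak p}$ be the fundamental character of level one. Since $E_0$ is semistable, there is an integer $n_{\mathfrak p}$ with $0\le n_{\mathfrak p}\le e_{\mathfrak p}$ such that, on inertia at $\mathfrak p$,
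$$\varphi=\psi_{\mathfrak p}^{\,n_{\mathfrak p}},\qquad \varphi'=\psi_{\mathfrak p}^{\,e_{\mathfrak p}-n_{\mathfrak p}}$$
([15], §1; [13], Cor. 3.4.4). Under local reciprocity, $\psi_{\mathfrak p}$ sends a unit to the inverse of the norm to $\mathbb F_p$ of its residue. Global reciprocity applied to the totally positive element $2$ therefore gives
$$\varphi(\mathrm{Frob}_2)=2^n,\qquad n=\sum_{\mathfrak p\mid p}n_{\mathfrak p}f_{\mathfrak p}\in\{0,1,2,3\}.$$

The reduction at $2$ is multiplicative, so $\varphi(\mathrm{Frob}_2)\in\{\pm1,\pm8\}$. As $p\ge11$, this forces $n=0$ or $n=3$. Thus one of $\varphi,\varphi'$ is unramified at all finite places. Its order divides both $h_K^+$ and $p-1$, so it is trivial.

It follows that $E_0$, or a curve $p$-isogenous to it, has a $K$-rational point of order $2p\ge22$. But a torsion point of an elliptic curve over a cubic field has order at most $21$ [3]. This is a contradiction.

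Elliptic curves over totally real cubic fields are modular [4]. We use level lowering in the form given in [7], Theorem 7. It applies to a modular curve with irreducible $p$-torsion when $\mathbb Q(\mu_p)^+\not\subset K$ and, at each $\mathfrak p\mid p$, the curve is semistable, $p$ divides the valuation of its minimal discriminant, and $e_{\mathfrak p}<p-1$. It removes from the level the multiplicative primes at which that valuation is divisible by $p$.

These hypotheses hold here. We obtain a Hilbert newform $\mathfrak f$ of parallel weight $2$, trivial character and level $2O_K$, and a place $\mathfrak P$ of $\overline{\mathbb Q}$ above $p$, such that
$$a_{\mathfrak q}(\mathfrak f)\equiv b_{\mathfrak q}\bmod\mathfrak P\qquad\text{for all primes }\mathfrak q\nmid2p. \tag{5}$$
Here $b_{\mathfrak q}=a_{\mathfrak q}(E_0)$ if $E_0$ has good reduction at $\mathfrak q$, and $b_{\mathfrak q}=\pm(\mathrm N\mathfrak q+1)$, with a suitable sign, otherwise. Since $\mathfrak f$ is new of level $2O_K$, we also have $a_{2O_K}(\mathfrak f)=\pm1$.

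## 8. The elements of trace 1

Let $K$ be a totally real cubic field in which $2$ is inert, and let $\mathfrak d$ be its different. Let $\mathcal T$ be the finite set of totally positive $\nu\in\mathfrak d^{-1}$ with $\operatorname{Tr}_{K/\mathbb Q}\nu=1$. For an integral ideal $\mathfrak n$, put $\sigma(\mathfrak n)=\sum_{\mathfrak m\mid\mathfrak n}\mathrm N\mathfrak m$.

Siegel's formula [17] states that
$$\sum_{\nu\in\mathcal T}\sigma(\nu\mathfrak d)=s_K. \tag{6}$$
It expresses the fact that the weight $2$ Eisenstein series, whose constant term is $\zeta_K(-1)/8$, restricts on the diagonal to a multiple of $E_6=1-504q-\cdots$.

**Lemma 5.** *1) Every Hilbert newform $\mathfrak f$ of parallel weight $2$, trivial character and level $2O_K$ satisfies*
$$\sum_{\nu\in\mathcal T}a_{\nu\mathfrak d}(\mathfrak f)=0 .$$

*2) If $h_K^+$ is odd, then $\sigma(\nu\mathfrak d)$ is odd for exactly three $\nu\in\mathcal T$. In particular, $s_K$ is odd.*

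*Proof.* 1) The series
$$\sum_{\nu\in\mathfrak d^{-1},\ \nu\gg0}a_{\nu\mathfrak d}(\mathfrak f)\,\exp\bigl(2\pi i(\nu_1z_1+\nu_2z_2+\nu_3z_3)\bigr),$$
where $\nu_1,\nu_2,\nu_3$ are the conjugates of $\nu$, is a cusp form of parallel weight $2$ for the subgroup $\Gamma_0(2O_K)$ of $\mathrm{SL}_2(O_K)$ ([16], §2). Its restriction to $z_1=z_2=z_3$ is a cusp form of weight $6$ for $\Gamma_0(2)$, and every such form is zero. The sum in the statement is the first coefficient of this restriction.

2) The integer $\sigma(\mathfrak n)$ is odd exactly when $\mathfrak n$ is of the form $\mathfrak m^2$ or $2\mathfrak m^2$. Since $h_K^+$ is odd, we can write $\mathfrak d=\delta\mathfrak c^2$ with $\delta$ totally positive. Moreover, an ideal whose square is principal is itself principal, and every totally positive unit is a square. Hence $\sigma(\nu\mathfrak d)$ is odd exactly when
$$\nu=w^2/\delta\quad\text{or}\quad\nu=2w^2/\delta\qquad\text{for some }w\in\mathfrak c^{-1}.$$
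As $w^2/\delta\in\mathfrak d^{-1}$, elements of the second kind have even trace, and so do not occur in $\mathcal T$.

The lattice $\mathfrak c^{-1}$, with the form $\operatorname{Tr}_{K/\mathbb Q}(ww'/\delta)$, is positive definite. Its dual is $\delta\mathfrak c\mathfrak d^{-1}=\mathfrak c^{-1}$, so it is unimodular. Being of rank $3$, it is isometric to $\mathbb Z^3$. It thus has exactly three pairs $\pm w$ of vectors of norm $1$, which proves the lemma.

## 9. Proofs of the announced results

### 9.1. Theorem 1

Suppose that $a,b,c$ have equal valuations at each prime above $2$. Then $x=-a/c$ and $y=-b/c$ are units at these primes, and $x^p+y^p=1$. Consequently none of the residue fields above $2$ is $\mathbb F_2$. Since $K$ is cubic, $2$ is inert.

We have $p\ne7$, because every element of $\mathbb F_8^*$ has seventh power $1$. Lemmas 2 and 3 now contradict each other. ∎

### 9.2. Theorem 2

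For $p=5$ and $p=7$, equation (1) has no solution in any cubic field, by [10] and by [9], Theorem 5.1, respectively. So let $p\ge11$, and suppose there is a solution. By Theorem 1, Sections 6 and 7 apply to it. They provide a newform $\mathfrak f$ satisfying (5).

Define integers $b_{\mathfrak n}$, for ideals $\mathfrak n$ prime to $p$, multiplicatively from $b_{O_K}=1$ and
$$b_{2^iO_K}=a_{2O_K}(\mathfrak f)^i,\qquad b_{\mathfrak q^{i+1}}=b_{\mathfrak q}b_{\mathfrak q^i}-\mathrm N\mathfrak q\;b_{\mathfrak q^{i-1}}\quad(\mathfrak q\nmid2p,\ i\geq 1).$$
We claim that
$$b_{\mathfrak n}\equiv a_{\mathfrak n}(\mathfrak f)\bmod\mathfrak P,\qquad b_{\mathfrak n}\equiv\sigma(\mathfrak n)\bmod2,\qquad|b_{\mathfrak n}|\le\sigma(\mathfrak n). \tag{7}$$

The first assertion follows from (5) and the Hecke relations. The other two need only be checked on prime powers, and they are clear on powers of $2O_K$.

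Let $\mathfrak q\nmid2p$. The integer $b_{\mathfrak q}$ is even, because $E_0$ has a rational point of order $2$. So is $\sigma(\mathfrak q)$. The sequences $b_{\mathfrak q^i}$ and $\sigma(\mathfrak q^i)$ therefore satisfy the same recurrence modulo $2$, with the same initial values.

If the reduction at $\mathfrak q$ is multiplicative, then $|b_{\mathfrak q^i}|=\sigma(\mathfrak q^i)$. If it is good, Hasse's bound gives
$$|b_{\mathfrak q^i}|\le(i+1)(\mathrm N\mathfrak q)^{i/2}\le\sigma(\mathfrak q^i).$$
This proves (7).

For $\nu\in\mathcal T$, formula (6) gives $\mathrm N(\nu\mathfrak d)\le s_K<p$, so $\nu\mathfrak d$ is prime to $p$. We may thus form the integer
$$\Sigma=\sum_{\nu\in\mathcal T}b_{\nu\mathfrak d}.$$
By (7) and Lemma 5, it is odd and divisible by $p$. By (6) and (7), $|\Sigma|\le s_K<p$. This is impossible. ∎

### 9.3. The corollary

The three fields have narrow class number $1$, and $2$ is inert in each. The values of $\zeta_K(-1)$ are $-1/21$, $-1/9$ and $-1/3$, so $s_K=3$, $7$ and $21$. The exponents $5$ and $7$ were dealt with at the start of §9.2. Theorem 2 therefore settles the discriminants $49$ and $81$.

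Let $D_K=169$ and $p\ge11$. Suppose there is a solution, and let $\mathfrak f$ be the newform provided by Theorem 1 and Section 7.

For $\nu\in\mathcal T$, the inequality between the arithmetic and geometric means gives $\mathrm N(\nu\mathfrak d)\le169/27<7$. The primes $2$ and $3$ are inert in $K$, and $5O_K=\mathfrak q_1\mathfrak q_2\mathfrak q_3$. So each $\nu\mathfrak d$ is either $O_K$ or one of the $\mathfrak q_i$. By Lemma 5, the ideal $O_K$ occurs three times. By (6) and Galois symmetry, each $\mathfrak q_i$ occurs once. Lemma 5 then gives
$$3+a_{\mathfrak q_1}(\mathfrak f)+a_{\mathfrak q_2}(\mathfrak f)+a_{\mathfrak q_3}(\mathfrak f)=0. \tag{8}$$

Consider the Shimura curve of level $2O_K$ attached to the quaternion algebra over $K$ ramified at exactly two real places. By the Jacquet–Langlands correspondence, its genus $g_0$ is the dimension of the space of cusp forms of parallel weight $2$ and level $2O_K$. Shimizu's area formula (see [19]) gives
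$$2g_0-2\le\tfrac12\,|\zeta_K(-1)|\,(8+1)=\tfrac32,$$
so $g_0\le1$. Hence $\mathfrak f$ is invariant under $\operatorname{Gal}(K/\mathbb Q)$, and (8) yields $a_{\mathfrak q_1}(\mathfrak f)=-1$.

If $E_0$ has good reduction at $\mathfrak q_1$, its number of points over $\mathbb F_5$ is divisible by $4$, so $b_{\mathfrak q_1}=\pm2$ by Hasse's bound. Otherwise $b_{\mathfrak q_1}=\pm6$. By (5), $p$ divides $b_{\mathfrak q_1}+1$, whence $p\le7$. This contradiction completes the proof. ∎
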